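# A Short Proof of the Compilability Dichotomy for Existential Positive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved a dichotomy for existential positive sentences that are equivalent to bounded-variable sentences. Over finitely many unary symbols, they can be compiled to constant length. Over every other signature, they cannot be compiled to polynomial length in any format that permits polynomial-time evaluation, unless the polynomial hierarchy collapses. We give a short, self-contained proof of this dichotomy. The hard sentences state that $n$ sets have a small hitting set, and one application of the distributive law bounds the number of variables they need. Over a binary symbol, the hard structures are directed paths with forward shortcuts. The argument needs two variables where the original needs six, and two is optimal for finite signatures.

## 1 Introduction

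**Background.** A first-order sentence with a bounded number of variables can be evaluated on a finite structure in polynomial time [12]. It is therefore natural to preprocess a query by rewriting it with few variables, and to ask how long the result must be.

Chen [4] studied this question for existential positive logic. He first classified the fixed-parameter tractable sentence sets of bounded arity: under standard assumptions, they are the sets whose members are equivalent to bounded-variable sentences. This step is a brief product argument that transfers the results of Dalmau, Kolaitis, and Vardi [6] and Grohe [8], and we do not revisit it. Most of the technical work in [4] goes into a second result, the *compilability dichotomy* [4, Theorem 14], which is our subject. It determines the signatures on which these tractable sentences can be preprocessed, with polynomial length, into some format allowing polynomial-time evaluation.

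The original lower bound for a binary symbol reduces from the directed Hamiltonian circuit problem. It takes a product with a labelled cycle, replaces labels by gadgets, and analyzes the homomorphisms between the gadgets. It then constructs tree decompositions and passes from treewidth to variables by a theorem of [6]. Unary signatures are handled by a separate reduction.

The closest later work is that of Berkholz and Chen [1]. They classify, by signature and number of variables, when short translations into negation-free bounded-variable logic exist, and they prove unconditional exponential lower bounds in the remaining cases. Alongside these they prove conditional lower bounds for arbitrary formats. Their approach rests on a special encoding of the clique problem, and the conditional bounds are derived within the parameter compilation framework of [5]. Lower bounds for particular target logics also follow from work of Bova and Chen [2] and of Uezato and Nakamura [11].

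**Overview of results.** We prove the full dichotomy (Theorem 3) and its consequence for formula length (Corollary 4). The only results imported into the proof of the dichotomy are the NP-hardness of the dominating set problem and the Karp–Lipton theorem.

The simplification comes from the choice of hard problem. Circuits and cliques impose conditions on *pairs* of chosen vertices, so work is needed to express them by sentences equivalent to bounded-variable ones. A hitting set is described by testing the chosen elements *one at a time*, so its obvious sentence already has this property (Lemma 5). It remains only to define the sets to be hit. Unary symbols do this directly, and a binary symbol does it through positions on a path (Lemma 6). One reduction thus serves all signatures, without products, treewidth, or a theory of reductions between compilation problems.

The individual devices have precedents. Chen [4] uses sentences of the same shape, and the same distributive step, for unary signatures. Our closing advice argument is his, and comes from the theory of Cadoli et al. [3]. Describing walks with two variables is folklore, and locating a vertex by its level is standard in the study of digraph homomorphisms [9]. In view of the classification in [1], we do not claim the two-variable bound as new. Our comparison with [1] concerns the method outlined in its opening sections, and we claim no priority over its encodings. What we offer is the short proof.

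## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$.

**Structures and formulas.** Signatures are relational, all arities are at least $1$, and universes are non-empty. A formula is *existential positive* if it is formed from atoms, including equalities, by $\wedge$, $\vee$, and $\exists$. By induction on formulas, if such a sentence is true in $\mathbf A$ and there is a homomorphism $\mathbf A\to\mathbf B$, then it is true in $\mathbf B$. If $\alpha(x)$ has no free variable other than $x$, then $\alpha(\mathbf B)$ denotes the set of elements that satisfy it in $\mathbf B$.

Let $\mathrm{EP}_\sigma$ be the set of existential positive sentences over $\sigma$. Let $\mathrm{EP}^k_\sigma$ and $\mathrm{FO}^k_\sigma$ be the sets of existential positive and of first-order sentences over $\sigma$ in which at most $k$ distinct variables occur. A variable may be quantified repeatedly. The set ${\approx}\mathrm{EP}^k_\sigma$ consists of the sentences of $\mathrm{EP}_\sigma$ that are logically equivalent to a sentence of $\mathrm{EP}^k_\sigma$.

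**Computational problems.** For a sentence set $\mathcal F$, the problem $\mathsf{MC}(\mathcal F)$ consists of the pairs $(\phi,\mathbf B)$ where $\phi\in\mathcal F$, the structure $\mathbf B$ is finite, and $\mathbf B\models\phi$. A structure is given by listing its elements and the tuples of its non-empty relations. If a signature has infinitely many unary symbols, we take them to be $U_1,U_2,\dots$, each encoded by its index.

A *hitting set* for a family of sets is a set that meets every member of the family. For an undirected graph $G$ on $[n]$, let $N_i$ consist of the vertex $i$ and its neighbours. The problem DOMINATING SET asks, given $G$ and $d\in[n]$, whether $N_1,\dots,N_n$ have a hitting set of size at most $d$.

**Theorem 1.** ([7, Problem GT2]) *DOMINATING SET is NP-complete.*

Recall that P/poly is the class of problems decidable in polynomial time with the help of a polynomial-length advice string that depends only on the input length.

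**Theorem 2.** (Karp and Lipton [10]) *If $\mathrm{NP}\subseteq\mathrm{P/poly}$, then the polynomial hierarchy collapses.*

## 3 Compilability

We use the notion of compilation from [4]. Let $Q$ and $Q'$ be sets of pairs of strings. A map $c$ on strings *compiles* $Q$ to $Q'$ if, for all $u$ and $w$,
$$(u,w)\in Q\iff(c(u),w)\in Q'.$$
The map has *constant length* if $|c(u)|$ is bounded, and *polynomial length* if $|c(u)|$ is bounded by a polynomial in $|u|$. It need not be computable.

**Theorem 3.** *Let $\sigma$ be a non-empty signature.*

1. *If $\sigma$ consists of finitely many unary symbols, then a constant-length map compiles $\mathsf{MC}(\mathrm{EP}_\sigma)$ to $\mathsf{MC}(\mathrm{EP}^1_\sigma)$.*
2. *Suppose that $\sigma$ has infinitely many unary symbols and $k\ge1$, or that $\sigma$ has a symbol of arity at least $2$ and $k\ge2$. Unless the polynomial hierarchy collapses, no polynomial-length map compiles $\mathsf{MC}({\approx}\mathrm{EP}^k_\sigma)$ to a polynomial-time decidable problem.*

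Taking $k=1$ and $k=6$ in the two cases of part 2 gives [4, Theorem 14]. We also recover [4, Corollary 15].

**Corollary 4.** *Let $\sigma$ and $k$ be as in part 2 of Theorem 3, and let $m\ge1$. Unless the polynomial hierarchy collapses, no polynomial-length map sends each sentence of ${\approx}\mathrm{EP}^k_\sigma$ to a logically equivalent sentence of $\mathrm{FO}^m_\sigma$.*

*Proof.* Extend such a map by sending all other strings to a fixed non-sentence. It then compiles $\mathsf{MC}({\approx}\mathrm{EP}^k_\sigma)$ to $\mathsf{MC}(\mathrm{FO}^m_\sigma)$, which is decidable in polynomial time [12]. □

We turn to the proof of Theorem 3, beginning with the hard sentences.

**Lemma 5.** *Let $\alpha_1(x),\dots,\alpha_n(x)$ be existential positive formulas over $\sigma$, all written with the same $k$ variables, one of which is $x$. Let $d\ge1$, let $x_1,\dots,x_d$ be new variables, and put*
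$$H_{n,d}\;=\;\exists x_1\dots\exists x_d\ \bigwedge_{i=1}^n\ \bigvee_{j=1}^d\alpha_i(x_j).$$
*Then $\mathbf B\models H_{n,d}$ if and only if $\alpha_1(\mathbf B),\dots,\alpha_n(\mathbf B)$ have a hitting set of size at most $d$. Moreover, $H_{n,d}\in{\approx}\mathrm{EP}^k_\sigma$.*

*Proof.* The first claim is the meaning of the sentence. For the second, distribute $\bigwedge$ over $\bigvee$, move the quantifiers inward, and rename each $x_j$ to $x$. This gives the equivalent sentence
$$\bigvee_{f:[n]\to[d]}\ \ \bigwedge_{j\in f([n])}\ \exists x\bigwedge_{i\in f^{-1}(j)}\alpha_i(x),$$
which uses only the given $k$ variables. □

Next we show how to define the sets $N_i$, each with one extra element, from a binary symbol $E$. For a graph $G$ on $[n]$, let $\mathbf B_G$ be the digraph on $[2n+1]$ with edge set
$$\{(v,v+1)\mid v\in[2n]\}\ \cup\ \{(v,\,n+i+1)\mid i\in[n],\ v\in N_i\}.$$

**Lemma 6.** *For each $n$ there are existential positive formulas $\alpha_1(x),\dots,\alpha_n(x)$ over $\{E\}$, each with $O(n)$ symbols and using only the variables $x,y$, such that for every graph $G$ on $[n]$,*
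$$\alpha_i(\mathbf B_G)=N_i\cup\{n+i\}.$$

*Proof.* Let $\mathrm{in}_0(x)$ and $\mathrm{out}_0(x)$ both be $x=x$, and set
$$\mathrm{in}_{t+1}(x)=\exists y\,(E(y,x)\wedge\mathrm{in}_t(y)),\qquad \mathrm{out}_{t+1}(x)=\exists y\,(E(x,y)\wedge\mathrm{out}_t(y)).$$
Here $\mathrm{in}_t(y)$ and $\mathrm{out}_t(y)$ are obtained by exchanging $x$ and $y$ throughout. The formulas $\mathrm{in}_t(x)$ and $\mathrm{out}_t(x)$ say that a walk with $t$ edges ends, respectively starts, at $x$. Define
$$\alpha_i(x)=\exists y\,\bigl(E(x,y)\wedge\mathrm{in}_{n+i}(y)\wedge\mathrm{out}_{n-i}(y)\bigr).$$

Every edge of $\mathbf B_G$ leads to a larger number, and all the edges $(v,v+1)$ are present. Hence $\mathrm{in}_{n+i}(y)$ holds exactly when $y\ge n+i+1$, and $\mathrm{out}_{n-i}(y)$ holds exactly when $y\le n+i+1$. So $\alpha_i$ defines the set of in-neighbours of $n+i+1$, which is $N_i\cup\{n+i\}$. □

*Proof of Theorem 3.* We begin with part 2. Given a graph $G$ on $[n]$, we choose formulas $\alpha_i$ and a structure $\mathbf B$ as follows. All relations not mentioned are empty.

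- If $\sigma$ has infinitely many unary symbols and $k\ge1$, let $\alpha_i(x)=U_i(x)$. Let $\mathbf B$ have universe $[n]$, with $U_i^{\mathbf B}=N_i$ for $i\in[n]$.
- Otherwise, $\sigma$ has a symbol $R$ of arity at least $2$, and $k\ge2$. Take the formulas of Lemma 6 and $\mathbf B=\mathbf B_G$, writing each atom $E(u,v)$ as $R(u,v,\dots,v)$ and each edge $(a,b)$ as the tuple $(a,b,\dots,b)$.

In the second case, the extra element $n+i$ belongs only to the $i$th set, so in a hitting set it can be replaced by $i\in N_i$. In both cases, therefore, Lemma 5 gives $H_{n,d}\in{\approx}\mathrm{EP}^k_\sigma$ and
$$(G,d)\in\text{DOMINATING SET}\iff\mathbf B\models H_{n,d}.$$
The structure $\mathbf B$ is computable from $G$ in polynomial time. The sentence $H_{n,d}$ depends only on $n$ and $d$, and for $d\le n$ its length is polynomial in $n$.

Suppose that a polynomial-length map $c$ compiles $\mathsf{MC}({\approx}\mathrm{EP}^k_\sigma)$ to a polynomial-time decidable problem $Q'$. For inputs of length $\ell$, take as advice the list of strings $c(H_{n,d})$ with $1\le d\le n\le\ell$. This list has length polynomial in $\ell$. Given $(G,d)$, compute $\mathbf B$ and test whether $(c(H_{n,d}),\mathbf B)\in Q'$. This places DOMINATING SET in P/poly, so the polynomial hierarchy collapses by Theorems 1 and 2.

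For part 1, let the *type* of an element be the set of symbols that hold of it. For a $\sigma$-structure $\mathbf A$, let $T(\mathbf A)$ be the set of types of its elements, and put
$$\theta_{\mathbf A}=\bigwedge_{\tau\in T(\mathbf A)}\exists x\,\Bigl(x=x\wedge\bigwedge_{R\in\tau}R(x)\Bigr),$$
with the conjuncts in a fixed order. Since $\sigma$ is finite, there are only finitely many such sentences. Clearly $\mathbf A\models\theta_{\mathbf A}$. If $\mathbf B\models\theta_{\mathbf A}$, then sending each element of $\mathbf A$ to a witness for its type is a homomorphism $\mathbf A\to\mathbf B$.

By preservation under homomorphisms, each $\phi\in\mathrm{EP}_\sigma$ is thus equivalent to the disjunction $c(\phi)$ of the distinct sentences $\theta_{\mathbf A}$ with $\mathbf A\models\phi$. This disjunction is non-empty, because the one-element structure with all relations full satisfies $\phi$. Send all strings outside $\mathrm{EP}_\sigma$ to a fixed non-sentence. Then $c$ has finite range and compiles $\mathsf{MC}(\mathrm{EP}_\sigma)$ to $\mathsf{MC}(\mathrm{EP}^1_\sigma)$. □

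## 4 Discussion

For finite signatures, the bound $k\ge2$ in Theorem 3 cannot be lowered, as follows also from an upper bound in [1]. The relational atoms of a one-variable sentence have the form $R(x,\dots,x)$ and can be treated as unary. The proof of part 1 then shows that $\mathrm{EP}^1_\sigma$ has finitely many sentences up to equivalence. Hence $\mathsf{MC}({\approx}\mathrm{EP}^1_\sigma)$ compiles with constant length to the polynomial-time problem $\mathsf{MC}(\mathrm{EP}^1_\sigma)$.

Removing the complexity-theoretic assumption from part 2 would separate P from NP. Indeed, if $\mathrm P=\mathrm{NP}$, then $\mathsf{MC}(\mathrm{EP}_\sigma)$ is decidable in polynomial time. One could then compile to it by keeping the sentences of ${\approx}\mathrm{EP}^k_\sigma$ unchanged and sending all other strings to a non-sentence. When the target is restricted to negation-free bounded-variable logic, unconditional bounds are available from [1]. Those bounds rely on monotone circuit complexity, and we do not reprove them.
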